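# Topological String on $AdS_3\times\mathcal N$ as the Space-time Twist of the Superstring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The world-sheet twist of the fermionic string on $AdS_3\times\mathcal N$ carries a space-time topological conformal algebra, constructed by Sugawara. Its generators differ from those of the twisted space-time $N=2$ algebra of the physical superstring, and it was left open whether a similarity transformation relates the two. We construct such a transformation. In every long string sector it identifies all the generators off shell. It also maps the RNS BRST charge to a diffeomorphism BRST charge of topological gravity. The topological string therefore contains the whole physical long string spectrum, BPS or not, and we compute the action of the algebra on it. In all sectors, including short strings, we show that the RNS BRST charge plus one space-time supercharge is conjugate to the full BRST charge of the topological string. This last statement also holds for any critical $N=2$ background with integral $U(1)$ charges.

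## 1. Introduction

For strings on $AdS_3$ with NS flux, the conformal symmetry of the boundary can be written in terms of world-sheet fields [1]. If $\mathcal N$ has an affine $U(1)$ and $\mathcal N/U(1)$ is an $N=2$ SCFT, the superstring on $AdS_3\times\mathcal N$ has a space-time $N=2$ algebra [2]. Such a background can be twisted either on the world-sheet or in space-time.

Sugawara [3] studied the world-sheet twist. He built a space-time topological conformal algebra (TCA) with $\hat c=2kp$, where $k$ is the level and $p$ the winding number. The twisted physical algebra has the same $\hat c$ but different generators. He asked whether a similarity transformation relates the two, and why his generators need a ghost current of topological gravity.

Later work has approached these twists from several directions. Rastelli and Wijnholt [4] reduced the world-sheet twist on $AdS_3\times S^3$ to a minimal string and related it to special chiral primary correlators. Li and Troost [5] implemented the space-time twist through boundary conditions. Gaberdiel, Knighton and Naderi [6] obtained a topological $AdS_3$ string dual to the trivial symmetric orbifold. More generally, Costello and Li [7] conjectured that space-time twists of type II strings are topological strings, and this was applied to $AdS_3$ in [8]. A proof for classical supergravity in flat space appears in [9]. The paper [10], which twists spinning particles, notes that the target space construction does not supply the corresponding world-sheet operation.

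In this paper we identify the two twists by explicit operators. On long strings we prove more than an equivalence of BPS sectors: the RNS BRST charge and each space-time generator are separately mapped to their topological counterparts. This answers both questions of [3].

There are two obstacles. The first is that the superstring has Ramond sectors and superghosts of spin $(3/2,-1/2)$, while the topological string has no spin fields and has ghosts of spin $(2,-1)$. A reflection of two chiral bosons removes both differences. In flat space this reflection is Berkovits' $U(5)$ field redefinition, and he also wrote the RNS charge in those variables [11]. A related link between superghosts and topological gravity was proposed in [12]. Kunitomo [13] used a hybrid redefinition to close the physical algebra on $AdS_3\times\mathcal N$ off shell.

The second obstacle is that the reflected operators still differ from those of [3]. Our main step is to remove the differences by exponentials of contour integrals. One of them contains $1/\partial\gamma$, as is familiar from similarity transformations to light-cone variables [14].

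Section 2 describes the two theories. Section 3 states and derives the results. They are operator identities for the left movers in the Wakimoto realization, and the right movers are treated in the same way.

## 2. Twisted and Untwisted Strings on $AdS_3\times\mathcal N$

We follow the conventions of [3], and write $\oint=\oint dz/2\pi i$ and $M=\mathcal N/U(1)$. Both theories are built from the following fields.

- **$AdS_3\times U(1)$ sector.** The Wakimoto fields, the $U(1)$ current and the fermions obey
$$\beta(z)\gamma(0)\sim\frac1z,\quad \varphi(z)\varphi(0)\sim-\log z,\quad K(z)K(0)\sim\frac1{z^2},\quad \xi_i(z)\eta_j(0)\sim\frac{\delta_{ij}}z\quad(i,j=1,2).$$
We set $A=\sqrt{k/2}\,(K+\partial\varphi)$ and $\bar A=\sqrt{k/2}\,(K-\partial\varphi)$. These currents are null, and $A(z)\bar A(0)\sim k/z^2$.

- **$M$ sector.** This is a unitary $N=2$ SCFT with currents $G_M^\pm,J_M$ and $\hat c=3-2/k$.

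- **Ghost sector.** Besides $b,c$ there are bosonic ghosts $C=\eta e^\rho$ and $B\propto\partial\xi\,e^{-\rho}$, with $B(z)C(0)\sim1/z$ and $\rho(z)\rho(0)\sim-\log z$ [15]. Their stress tensor is
$$T_{BC}=-\tfrac12(\partial\rho)^2-\kappa\,\partial^2\rho-\eta\partial\xi,$$
with $\kappa=1$ in the superstring and $\kappa=3/2$ in the topological string. We use the small Hilbert space and sum over all pictures.

The world-sheet supercurrents are
$$
\begin{aligned}
\sqrt k\,G^+&=\xi_1\beta+\xi_2(\beta\gamma+\xi_1\eta_1+A)+\sqrt k\,G_M^+,\\
\sqrt k\,G^-_{N=2}&=\eta_1\big(\beta\gamma^2+\gamma(A-\bar A)+(k+2)\partial\gamma\big)+\eta_2(\bar A-\beta\gamma-\xi_1\eta_1)+\sqrt k\,G_M^-.
\end{aligned}\tag{2.1}
$$
The fermion number current is
$$J_f=\partial F=\xi_1\eta_1+\xi_2\eta_2+\partial F',\qquad \partial F'=J_M-\sqrt{2/k}\,K,\tag{2.2}$$
with $F(z)F(0)\sim5\log z$ and $F'(z)F'(0)\sim3\log z$. As space-time supersymmetry requires, the NS matter space has integral $J_f$ charges and is closed under $e^{\pm F}$. If $\mathcal O=\hat{\mathcal O}e^{qF/5}$ with $\hat{\mathcal O}$ independent of $F$, then $e^v\mathcal O$ means $\hat{\mathcal O}e^{v+qF/5}$.

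Short strings are realized on the ordinary $\beta\gamma$ Fock space and its spectral flows. Long strings are realized on the bosonized space in which $\gamma$ is invertible and $\oint\gamma^{-1}\partial\gamma=p$ is a nonzero integer [1, 16].

**The superstring.** Let $T$ be the matter stress tensor and $G=G^++G^-_{N=2}$. The BRST charge is
$$Q_{\rm RNS}=\oint c\big(T+T_{BC}+\tfrac12T_{bc}\big)-\oint(CG+bC^2).\tag{2.3}$$
The space-time $N=2$ algebra of [2], with signs as in [3, 13], is generated by
$$
\mathbf G^+_{-1/2}\propto\Big[Q_{\rm RNS},\oint\xi\,e^{-(\rho+F)/2}\Big],\qquad
\mathbf G^-_{-1/2}\propto\oint e^{-(\rho-F)/2}\eta_1,\qquad
\mathbf J_n=\sqrt k\oint G_{-1/2}\cdot\gamma^n(\xi_2+\eta_2).\tag{2.4}
$$
These have pictures $\frac12$, $-\frac12$ and $0$. They are normalized by
$$\{\mathbf G^+_{-1/2},\mathbf G^-_{-1/2}\}=\mathbf L_{-1}=-\oint\big(\beta+\eta_1(\xi_2-\eta_2)\big).$$
We fix the off-shell representatives of the other modes by the $N=2$ relations
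$$\mathbf G^\pm_{n-1/2}=\pm[\mathbf J_n,\mathbf G^\pm_{-1/2}],\qquad \mathbf L_n-\tfrac12(n+1)\mathbf J_n=\{\mathbf G^+_{-1/2},\mathbf G^-_{n+1/2}\}.\tag{2.5}$$
The GSO projection keeps the NS and R states that are local with respect to the supercharges.

**The topological string.** Its matter space is the unprojected NS space. The stress tensor is $T^{\rm top}=T+\frac12\partial J_f$, with partner $G^-_{\rm tot}=G^-_{N=2}-\partial\eta_2/\sqrt k$. The full BRST charge is $Q_s+Q_{\rm diff}$, where
$$Q_s=\oint(G^++bC),\qquad Q_{\rm diff}=Q_V-\oint CG^-_{\rm tot},\qquad Q_V=\oint c\big(T^{\rm top}+T_{BC}+\tfrac12T_{bc}\big).\tag{2.6}$$
This sum is conjugate to $Q_s$ [3]. After rescaling $\mathcal G^\pm_n$ by $k^{\mp1/2}$, the space-time generators of [3] are
$$
\begin{aligned}
\mathcal J_n&=\oint\gamma^n\big(J_f-\partial\rho+\sqrt{2k}\,K+nR\big),&\mathcal G^+_n&=[\mathcal J_n,Q_s],\\
\mathcal G^-_n&=\sqrt k\oint\big(n\gamma^{n+1}\eta_1-(n+1)\gamma^n\eta_2\big),&\mathcal L_n&=\{Q_s,\mathcal G^-_n\},
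\end{aligned}\tag{2.7}
$$
with $R=\eta_1\xi_1+\gamma\eta_1\xi_2-\gamma^{-1}\eta_2\xi_1-\eta_2\xi_2$.

**Decoupled variables.** Define
$$\hat\beta=\beta+\eta_1\xi_2,\qquad\theta=\frac{\xi_1+\gamma\xi_2}{\sqrt k},\qquad\pi=\sqrt k\,\eta_1,\qquad\zeta=\eta_2-\gamma\eta_1.\tag{2.8}$$
The pairs $(\hat\beta,\gamma)$, $(\theta,\pi)$ and $(\xi_2,\zeta)$ are independent free fields. Such $\gamma$-dependent rotations of the fermions are standard for the $AdS_3$ superstring; see for example [17]. We show in Appendix A that the currents
$$
\begin{aligned}
G^+&=\theta\hat\beta+G^+_\perp,&G^+_\perp&=\tfrac1{\sqrt k}(\xi_2A+\partial\xi_2)+G_M^+,\\
\widetilde G^-&\equiv\pi\partial\gamma+G^-_\perp,&G^-_\perp&=\tfrac1{\sqrt k}(\zeta\bar A-\partial\zeta)+G_M^-
\end{aligned}\tag{2.9}
$$
generate a TCA with $\hat c=5$, stress tensor $T^{\rm top}$ and $U(1)$ current $J_f$. Its transverse part has $\hat c=4$ and current $J_\perp=\partial F_\perp=\xi_2\zeta+\partial F'$.

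We also show there that $X=\gamma\eta_1\eta_2$ satisfies
$$G^+(z)X(0)\sim\frac{\eta_2(0)}{\sqrt k\,z^2}+\frac{(\widetilde G^--G^-_{\rm tot})(0)}z,\tag{2.10}$$
and that $X$ has regular OPEs with $\widetilde G^-$, $G^-_{\rm tot}$ and $G^-_{N=2}$.

The diffeomorphism BRST charge of the TCA (2.9) is
$$d=Q_V-\oint C\widetilde G^-,\qquad d^2=\{Q_s,d\}=0.\tag{2.11}$$
Since $CX$ is a spin 1 primary that is regular with $C\widetilde G^-$, its integral commutes with $d$. Then (2.10) gives
$$e^{-\oint CX}(Q_s+d)\,e^{\oint CX}=Q_s+Q_{\rm diff}.\tag{2.12}$$
Thus $d$ and $Q_{\rm diff}$ describe the same coupling to topological gravity.

Finally, $\sqrt k\,\theta\zeta=\gamma R+\partial\gamma$. Dropping a total derivative, we can write (2.7) as
$$\mathcal J_n=\oint\big(\gamma^nI+\sqrt k\,n\gamma^{n-1}\theta\zeta\big),\qquad\mathcal G^-_n=-\oint\big(\gamma^{n+1}\pi+\sqrt k(n+1)\gamma^n\zeta\big),\tag{2.13}$$
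where $I=J_f-\partial\rho+A+\bar A$. In particular,
$$\mathcal G^-_n=-[\mathcal J_{n+1},\mathcal G^-_{-1}].\tag{2.14}$$

## 3. Equivalence of the World-sheet and Space-time Twists

Below we define a reflection $\mathcal R$ and two contour integrals $Z$ and $Y$. With them we form
$$\mathcal U_0=e^{-\oint CX}\,e^Z\,\mathcal R\,e^{-\oint X},\qquad\mathcal U=e^Y\,\mathcal R\,e^{-\oint X}.\tag{3.1}$$
Each exponential series terminates on every state (Appendix B). Both operators map the GSO-projected RNS state space bijectively onto that of the topological string. Both preserve $b(z)$ and the total stress tensor. Our results are the following.

1. In every sector, short or long,
$$\mathcal U_0\,\big(Q_{\rm RNS}+\mathbf G^+_{-1/2}\big)\,\mathcal U_0^{-1}=Q_s+Q_{\rm diff}.\tag{3.2}$$

2. In every long string sector, conjugation by $\mathcal U$ gives
$$
\begin{gathered}
Q_{\rm RNS}\mapsto d,\qquad\mathbf J_n\mapsto\mathcal J_n,\qquad\mathbf L_n-\tfrac12(n+1)\mathbf J_n\mapsto\mathcal L_n,\\
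\mathbf G^+_{n-1/2}\mapsto\mathcal G^+_n,\qquad\mathbf G^-_{n+1/2}\mapsto\mathcal G^-_n
\end{gathered}\tag{3.3}
$$
for all $n\in\mathbf Z$. No BRST exact terms are dropped.

3. In each picture, the relative $d$-cohomology of a long string sector is the full state space of the transverse fields. The generators (2.7) act on it by the formula (3.19) below.

### 3.1 Reflection of the Superghost

We first simplify the RNS supercurrent. Reversing the order in (2.10) gives
$$\Big[\oint X,G^+\Big]=G^-_{\rm tot}-\widetilde G^-+\frac{\partial\eta_2}{\sqrt k}=G^-_{N=2}-\widetilde G^-.$$
Higher commutators vanish, so
$$e^{-\oint X}\,G\,e^{\oint X}=G^++\widetilde G^-.\tag{3.4}$$
The operator $\oint X$ commutes with $T$ and with the two spin fields in (2.4). After this step we have an RNS string whose matter has the $N=2$ algebra $\{T,G^+,\widetilde G^-,J_f\}$, with $\hat c=5$ and integral charges. The derivation of (3.8) below uses nothing else.

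Let $\nu=\frac12(\rho-F)$, so that $\nu(z)\nu(0)\sim\log z$. We define $\mathcal R$ as the reflection $\nu\to-\nu$:
$$\partial\rho\mapsto\tfrac12(3\partial\rho-J_f),\qquad J_f\mapsto\tfrac12(5\partial\rho-3J_f),\qquad e^{l\rho+qF/5}\mapsto e^{l\rho+qF/5+(l+q)\nu}.\tag{3.5}$$
It fixes $b,c,\xi,\eta$ and every matter field that is regular with $J_f$. The new charges are $l'=\frac12(3l+q)$ and $q'=-\frac12(5l+3q)$.

To compare the state spaces, fix the $F$-independent factor of a state. In the NS matter space it occurs with all charges in one class $s$ mod 5. The allowed charges are therefore
$$
\begin{aligned}
\text{topological:}&\quad l'\in\mathbf Z,\quad q'\in s+5\mathbf Z,\\
\text{RNS:}&\quad 2l\in\mathbf Z,\quad q-5l\in s+5\mathbf Z,\quad q-l\in2\mathbf Z.
\end{aligned}
$$
The last condition is locality with $e^{-(\rho+F)/2}$. If $q=l+2n$, then $l'=2l+n$ and $q'=q-5l-5n$, which are allowed topological charges. Conversely,
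$$2l=3l'+q',\qquad q-l=-4l'-2q',\qquad q-5l=q'-5(2l'+q').$$
Hence $\mathcal R$ is a bijection.

Being an isometry, $\mathcal R$ preserves OPEs up to cocycle factors. It also preserves statistics. Indeed, in both theories the statistics of a matter–$\rho$ operator is given by its spin under $T-\frac12(\partial\rho)^2$, which is $\mathcal R$-invariant. The two cocycles thus have the same commutator and differ by a coboundary. We absorb it into $\mathcal R$, which then preserves OPEs exactly. We remain free to multiply $\mathcal R$ by $t_1^{\,l'}t_2^{\,q'}$ with nonzero constants $t_1,t_2$.

The reflection generates the twist, because
$$T-\tfrac12(\partial\rho)^2-\partial^2\rho\ \mapsto\ T+\tfrac12\partial J_f-\tfrac12(\partial\rho)^2-\tfrac32\partial^2\rho.$$
So the first integral in (2.3) becomes $Q_V$.

In the commutator that defines $\mathbf G^+_{-1/2}$, only $CG^+$ and $bC^2$ contribute, each through a simple pole. They produce the first two operators in the following table. The images are given up to nonzero constants.

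| RNS operator | $(l,q)$ | Image under $\mathcal R$ |
|---|---|---|
| $e^\nu G^+$ | $(\frac12,-\frac32)$ | $G^+$ |
| $b\eta\,e^{\rho+\nu}$ | $(\frac32,-\frac52)$ | $bC$ |
| $C\widetilde G^-$ | $(1,-1)$ | $C\widetilde G^-$ |
| $CG^+$ | $(1,1)$ | $\eta\,e^{2\rho-F}G^+$ |
| $bC^2$ | $(2,0)$ | $b\eta\partial\eta\,e^{3\rho-F}$ |

We choose $t_1,t_2$ so that
$$\mathbf G^+_{-1/2}\mapsto\oint(G^++bC)=Q_s.\tag{3.6}$$

Let $Z_0=\oint\eta\,e^{2\rho-F}$. Both $G^+$ and $bC$ have simple poles with its integrand, and the residues are the last two images in the table. Therefore
$$Q_{\rm RNS}\mapsto Q_V-\mu_1\oint C\widetilde G^-+\mu_2\Big[\oint G^+,Z_0\Big]+\mu_3\Big[\oint bC,Z_0\Big]$$
with nonzero constants $\mu_i$. By (3.6) this operator anticommutes with $Q_s$, and it must do so separately in each topological picture.

In picture 0 we have $\{Q_s,Q_V\}=\{Q_s,\oint C\widetilde G^-\}\ne0$, so $\mu_1=1$. In picture 1 the anticommutator is a nonzero multiple of $(\mu_2-\mu_3)\oint b\eta\partial\eta\,e^{3\rho-F}G^+$, so $\mu_2=\mu_3$. Setting $Z=\mu_2Z_0$, we obtain
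$$Q_{\rm RNS}\mapsto d+[Q_s,Z].\tag{3.7}$$

The integrand of $Z$ is a primary of spin $1-5+5=1$, so $Z$ commutes with $Q_V$. Its OPEs with the last three images in the table start at the orders
$$z^{1-2+1},\qquad z^{1-4+4},\qquad z^{2-6+5}.$$
In each exponent the three contributions come from $\eta$, $\rho$ and $F$. All three OPEs are regular, so $[Z,d]=0$ and $[Z,[Q_s,Z]]=0$. It follows that
$$e^Z\big(Q_s+d+[Q_s,Z]\big)e^{-Z}=Q_s+d.\tag{3.8}$$
Together with (2.12), this proves (3.2).

The argument applies unchanged to any $N=2$ matter theory with $\hat c=5$ and integral charges that is closed under spectral flow. Flat space and Calabi–Yau backgrounds are examples. There $e^Z\mathcal R$ maps the RNS charge plus the spectral flow supercharge in picture $\frac12$ to the BRST charge of the twisted matter coupled to topological gravity. This realizes the equivalence conjectured in [7] at the level of world-sheet BRST complexes.

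### 3.2 Space-time Generators under the Reflection

Conjugation by $e^{-\oint X}$ sends $\xi_2+\eta_2$ to $\xi_2+\zeta$ and $\mathbf L_{-1}$ to $-\oint\hat\beta$. By (3.4) and (2.9), it sends $\mathbf J_n$ to
$$\oint\Big(\gamma^n(A+\bar A)+\sqrt k\,n\gamma^{n-1}\theta(\zeta+\xi_2)\Big).$$

Now apply $\mathcal R$. It fixes $\gamma$, $\hat\beta$ and $\theta\zeta$. The current $A+\bar A=\sqrt{2k}\,K$ has a double pole of coefficient $1$ with $\partial\nu$, so
$$\sqrt{2k}\,K\mapsto\sqrt{2k}\,K-2\partial\nu=\sqrt{2k}\,K+J_f-\partial\rho=I.\tag{3.9}$$
This explains the ghost current in (2.7): it is part of the reflected physical R-current.

The bilinear $\theta\xi_2\propto e^{F-F'}$ is mapped to an operator $E\propto e^{\rho-F'}$. Hence, under $\mathcal Re^{-\oint X}$,
$$\mathbf J_n\mapsto\mathcal J_n+\mathcal E_n,\qquad\mathcal E_n=\sqrt k\,n\oint\gamma^{n-1}E.\tag{3.10}$$

The spin field $e^{-\nu}\eta_1$ has $l+q=1$ and is mapped to a multiple of $\pi$. The normalization below (2.4), together with $\{Q_s,\pi\}=\hat\beta$, fixes the multiple:
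$$\mathbf G^-_{-1/2}\mapsto-\oint\pi=\mathcal G^-_{-1}.\tag{3.11}$$
Since $\mathcal E_n$ commutes with $\oint\pi$, (2.5) and (2.14) show that the generators $\mathcal G^-_n$ and $\mathcal L_n$ are already matched. This holds in every sector in which these modes are defined.

The physical current commutes with $Q_{\rm RNS}$, so (3.10) commutes with (3.7). The components of this statement in pictures 0 and 1 are
$$[d,\mathcal J_n]=0,\qquad[\mathcal J_n,[Q_s,Z]]=[d,\mathcal E_n].\tag{3.12}$$

### 3.3 Equivalence in the Long String Sectors

It remains to remove $\mathcal E_n$ from (3.10) and $[Q_s,Z]$ from (3.7) while keeping $Q_s$ fixed. A single transformation does both. For $p\ne0$ the field $\partial\gamma$ is invertible (Appendix B), and we define
$$y=\frac{\zeta E}{\partial\gamma}\propto\frac{e^{\rho-F_\perp}}{\partial\gamma},\qquad\Upsilon=\{Q_s,y\},\qquad Y=\oint\Upsilon.\tag{3.13}$$
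The field $y$ is a primary of spin $-2+4-1=1$. The field $\Upsilon$ is a linear combination of
$$\frac{\partial\theta\,e^{\rho-F_\perp}}{(\partial\gamma)^2},\qquad\frac{e^{\rho-F_\perp}G^+_\perp}{\partial\gamma},\qquad\frac{b\eta\,e^{2\rho-F_\perp}}{\partial\gamma}.\tag{3.14}$$
We claim that
$$[Y,Q_s]=[Y,\mathcal G^-_{-1}]=[Y,\mathcal E_n]=[Y,Z]=0,\tag{3.15}$$
$$[\mathcal J_n,Y]=\mathcal E_n,\qquad[d,Y]=[Q_s,Z].\tag{3.16}$$

First consider (3.15). The operator $Y$ is $Q_s$-exact, and it contains $\theta$ only through $\partial\theta$. This gives the first two relations. The OPEs of $E$ with the three fields (3.14) are of order at least $z^2$, $z$ and $z$. For the second field we use that $G^+_\perp$ has only a simple pole with $E$. The integrand of $Z$ is proportional to $\eta\,\pi\,e^{2\rho-F_\perp}$. Its OPEs with (3.14) start at the orders
$$z^{-2-2+4},\qquad z^{-2+3},\qquad z^{1-4+4},$$
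where the first exponent includes the double pole of $\pi$ with $\partial\theta$. All these OPEs are regular, which proves (3.15).

Next we compute $[\mathcal J_n,Y]$. The field $y$ has charges $-4,1,1,1$ under $J_f,-\partial\rho,A,\bar A$. Hence
$$I(z)y(0)\sim-\frac{y(0)}z,\qquad A(z)y(0)\sim\frac{y(0)}z.$$
We also have $[Q_s,I]=-S$, where $S=G^++bC-\sqrt k\,\partial\xi_2$. The currents $G^+_\perp$ and $bC$ have only simple poles with $y$. The double pole of $S$ therefore comes from $\theta\hat\beta$ and $\partial\xi_2$:
$$S(z)y(0)\sim\frac1{z^2}\,\frac{\sqrt k\,E-\theta y}{\partial\gamma}(0)+\frac{\Upsilon(0)}z.$$
Now act with $Q_s$ on the OPE $I(z)y(0)$ and on the regular product $\zeta(z)y(0)$. Using $\{Q_s,\zeta\}=A/\sqrt k$, we find
$$I(z)\Upsilon(0)\sim\frac1{z^2}\,\frac{\sqrt k\,E-\theta y}{\partial\gamma}(0),\qquad\sqrt k\,\zeta(z)\Upsilon(0)\sim\frac{y(0)}z.$$
The fields $\gamma$ and $\theta$ are regular with $\Upsilon$. So (2.13) gives
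$$[\mathcal J_n,\Upsilon]=n\gamma^{n-1}(\sqrt k\,E-\theta y)+n\gamma^{n-1}\theta y=\sqrt k\,n\gamma^{n-1}E.$$
This is the first relation in (3.16).

For the second relation, note that $Q_V$ anticommutes with $\oint y$ and that $CG^-_\perp$ is regular with $y$. The term $C\pi\partial\gamma$ has a simple pole with $y$, in which $\partial\gamma$ cancels. The residue is proportional to the integrand of $Z$. Hence
$$[d,Y]=-\Big[Q_s,\Big\{d,\oint y\Big\}\Big]=\mu\,[Q_s,Z]$$
for some constant $\mu$. Commute both sides with $\mathcal J_n$. By (3.12) and the first relation in (3.16), the result is $[d,\mathcal E_n]=\mu[d,\mathcal E_n]$. The part of $[d,\mathcal E_1]$ containing $\pi$ is a nonzero multiple of $\oint\partial\gamma\,\pi\,\eta\,e^{2\rho-F'}$, which does not vanish. Thus $\mu=1$.

From (3.15) and (3.16) we obtain
$$e^Y(\mathcal J_n+\mathcal E_n)e^{-Y}=\mathcal J_n,\qquad e^Y\big(d+[Q_s,Z]\big)e^{-Y}=d,\tag{3.17}$$
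while $Q_s$ and $\mathcal G^-_{-1}$ are unchanged. The remaining generators follow by comparing (2.5) with (2.7) and (2.14). This proves (3.3).

### 3.4 Action on the Physical States

By (3.3), the physical long string states are the $d$-cohomology of the topological string on the subspace $b_0=L_0=0$. We compute it with the filtration used in the no-ghost theorem [18].

Set
$$a=\gamma^{-1}\partial\gamma,\qquad P=\hat\beta\gamma+\theta\pi,\qquad\vartheta=\gamma^{-1}\theta,\qquad\varpi=\gamma\pi.$$
After bosonization this is a linear change of variables. The only singular OPEs among these four fields are $P(z)a(0)\sim1/z^2$ and $\vartheta(z)\varpi(0)\sim1/z$. The longitudinal stress tensor is $Pa+\partial\vartheta\,\varpi$, and
$$\theta\hat\beta=\vartheta P-\partial\vartheta,\qquad\pi\partial\gamma=\varpi a,\qquad\theta\pi=\vartheta\varpi+a.$$
Here $a_0=p$, and we allow all eigenvalues of $P_0$. Let $W$ be the state space of the transverse fields $\varphi,K,\xi_2,\zeta$ and $M$.

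Assign degree $+1$ to $a_{n\ne0}$ and $\vartheta_n$, degree $-1$ to $P_{n\ne0}$ and $\varpi_n$, and degree 0 to all other modes. Then $d=d_{-1}+d_0+d_1$, with
$$d_{-1}=p\sum_{n\ne0}c_{-n}P_n-p\sum_nC_{-n}\varpi_n.$$
This is a sum of independent quartet differentials. In picture $l$, its cohomology on the longitudinal and ghost oscillators is spanned by one state $\omega$. This state is the ghost vacuum $ce^{l\rho}$ times the fermion vacuum annihilated by $\varpi_n$ exactly when $n\ge-l-1$, the same range as for $B_n$. The fermion vacuum has $\vartheta\varpi$ charge $-l-1$. We measure degrees from $\omega$. The condition $L_0=0$ reads $pP_0+L_0^\perp=0$ and fixes $P_0$. So the cohomology of $d_{-1}$ is $W\otimes\omega$.

This cohomology lies at a single ghost number. At fixed ghost number and momenta, the degree is bounded on $L_0=0$. We may therefore solve $d\Psi=0$ degree by degree without obstruction. Each class has a representative $w\otimes\omega+(\text{higher degree})$ with a unique $w\in W$. A $d$-closed operator with no part of negative degree acts on $W$ by its matrix element in $\omega$.

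Write $\gamma(z)=\tau z^p(1+\text{higher degree})$, where $\tau$ raises $P_0$ by one. Neither $Q_s$ nor $\mathcal J_n$ has a part of negative degree. The current $\theta\pi-\partial\rho$ has charge $p-1$ on $\omega$. Hence
$$Q_s\to G^+_{\perp,0},\qquad\mathcal J_n\to(J_\perp+A+\bar A)_{pn}+(p-1)\delta_{n,0}.$$
The operator $\mathcal G^-_{-1}$ has the negative degree part $-\tau^{-1}\varpi_{-p}$. We cancel it by adding the exact term $\frac1p[d,\tau^{-1}B_{-p}]$, which is allowed because $\tau^{-1}B_{-p}$ commutes with $b_0$ and $L_0$. This term equals $\frac1p\tau^{-1}\widetilde G^-_{-p}$ plus terms linear in $c$, whose matrix elements vanish. Hence $\mathcal G^-_{-1}\to\frac1pG^-_{\perp,-p}$.

To put these results in closed form, let $\bar A'(z)=\bar A(z)-k(p-1)/z$ and define on $W$
$$
\begin{aligned}
\mathsf G^+&=\tfrac1{\sqrt k}\big(\xi_2A-(k-1)\partial\xi_2\big)+G_M^+,\\
\mathsf G^-&=\tfrac1{\sqrt k}\big(\zeta\bar A'+(k-1)\partial\zeta\big)+G_M^-,\\
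\mathsf J&=\xi_2\zeta+\tfrac{k-1}k(A+\bar A')+J_M.
\end{aligned}\tag{3.18}
$$
By (A.1) these generate a TCA with $\hat c=2k$. Call its Virasoro modes $\mathsf L_n$. Since $(\partial\zeta)_{-p}=(p-1)\zeta_{-p}$, we have $\mathsf G^-_{-p}=G^-_{\perp,-p}$, and clearly $\mathsf G^+_0=G^+_{\perp,0}$. Taking commutators as in (2.7) and (2.14), we find
$$\mathcal G^+_n=\mathsf G^+_{pn},\qquad\mathcal G^-_n=\frac1p\mathsf G^-_{pn},\qquad\mathcal L_n=\frac1p\mathsf L_{pn},\qquad\mathcal J_n=\mathsf J_{pn}+k(p-1)\delta_{n,0}.\tag{3.19}$$

For $p>0$ this is the action in the $p$-cycle twisted sector of the symmetric product of the theory (3.18). That theory is the linear dilaton times $\mathcal N$ expected for long strings [19]. As a check, (3.19) gives
$$\{\mathcal G^+_m,\mathcal G^-_{-m}\}=\mathcal L_0+m\mathcal J_0+kp\,m(m-1),$$
in agreement with $\hat c=2kp$.

A class of transverse charge $q_\perp$ has RNS picture $l+\frac12(q_\perp+p-1)$. Thus $W$ supplies exactly one copy of the NS states ($q_\perp+p$ odd) in each integral picture. It supplies one copy of the R states ($q_\perp+p$ even) in each half-integral picture.

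## 4. Conclusions

On long strings, the space-time TCA of [3] is the twisted physical $N=2$ algebra written in other variables. The same transformation maps the RNS BRST charge to $d$, so the two parts of the topological BRST charge have separate physical meanings. The part $d$ imposes the physical state conditions of the superstring, and $Q_s$ is the space-time supercharge. Any further symmetry of the physical long string, such as the $N=4$ algebra for $\mathcal N=S^3\times T^4$, therefore acts on the $d$-cohomology, although the topological string has no spin fields. For short strings we have identified the total BRST charges and the generators $\mathcal G^-_n$ and $\mathcal L_n$.

We have compared state spaces and operator algebras, but not amplitudes. The operator $\oint X$ does not commute with the Wakimoto screening charge, and $Y$ is singular where $\partial\gamma=0$. Both effects must be controlled in order to compare interacting correlators, including those of the finite-$\varphi$ currents of [3].

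## Appendix A. Free Field Calculations

Our convention for a TCA is $G^+(z)G^-(0)\sim\hat c/z^3+J(0)/z^2+T(0)/z$.

The fields $\hat\beta$, $\sqrt k\,\theta$ and $\zeta$ are the images of $\beta$, $\xi_1$ and $\eta_2$ under conjugation by $\exp\oint\gamma\xi_2\eta_1$. This conjugation fixes $\gamma$, $\eta_1$ and $\xi_2$, so the new fields are free. The contractions in $\hat\beta(z)\sqrt k\,\theta(0)$ sum to $(\xi_2(0)-\xi_2(z))/z$. Hence
$$\sqrt k\,\theta\hat\beta=\xi_1\beta+\xi_2(\beta\gamma+\xi_1\eta_1)-\partial\xi_2,$$
which gives the form of $G^+$ in (2.9).

The currents $\theta\hat\beta$ and $\pi\partial\gamma$ generate a TCA with $\hat c=1$ and $J=\theta\pi$. For constants $u,v$, Wick's theorem shows that $(\xi_2A+u\,\partial\xi_2)/\sqrt k$ and $(\zeta\bar A+v\,\partial\zeta)/\sqrt k$ generate a TCA with
$$\hat c=1-\frac{2uv}k,\qquad J=\xi_2\zeta+\frac{vA-u\bar A}k,\qquad T=\partial\xi_2\,\zeta+\frac{A\bar A+v\,\partial A}k.\tag{A.1}$$
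The choice $u=-v=1$ gives (2.9), and the choice $u=-v=1-k$ gives (3.18). The $U(1)$ current of (2.9) is $J_f$ because $\theta\pi+\xi_2\zeta=\xi_1\eta_1+\xi_2\eta_2$.

To obtain (2.10), note that $\beta\gamma+\xi_1\eta_1+A$ is regular with $\gamma\eta_1$. Their product at coincident points is $\eta_1(\beta\gamma^2+\gamma A+\partial\gamma)-\gamma\partial\eta_1$. Adding the contractions with $\xi_1\beta$, we find
$$\sqrt k\,G^+(z)X(0)\sim\frac{\eta_2}{z^2}+\frac{\eta_2(\beta\gamma+\xi_1\eta_1)-\eta_1(\beta\gamma^2+\gamma A+\partial\gamma)+\gamma\partial\eta_1}z.$$
By (2.1) and (2.9), the residue equals $\sqrt k\,(\widetilde G^--G^-_{\rm tot})$. This difference is therefore $Q_s$-exact, and so $\{Q_s,\widetilde G^-\}=T^{\rm top}$.

A singular term in the OPE of $X$ with $\widetilde G^-$, $G^-_{\rm tot}$ or $G^-_{N=2}$ would contain three fields $\eta_i$ and have twisted spin at most 3. There are only two species $\eta_i$, so such a product has spin at least 4. These OPEs are therefore regular.

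## Appendix B. Definition of the Exponentials

In a long string sector,
$$\partial\gamma=\frac{p\gamma}z\Big(1+\frac1p\sum_{n\ne0}a_nz^{-n}\Big).$$
The modes $a_n$ commute with each other, and those with $n>0$ act nilpotently on any state. The geometric series thus defines $1/\partial\gamma$, and each of its modes is a finite sum on every state.

All the exponents used in this paper commute with $L_0$ and preserve $p$ and the $\varphi$ momentum. Let $n_\eta$ and $n_b$ be the $\eta\xi$ and $bc$ charges. Since $\mathcal N$ is unitary, $L_0$ is bounded below by
$$\mathsf Q=-\tfrac12l^2+\tfrac1{10}q^2+\tfrac12n_\eta^2+\tfrac12n_b^2,$$
up to terms that grow at most linearly in these charges and in the $\beta\gamma$ charge. Each exponent changes the $\beta\gamma$ charge by a bounded amount.

The operators $\oint X$, $\oint CX$ and $Z$ shift $(l,q,n_\eta,n_b)$ by $(0,-2,0,0)$, $(1,-2,1,0)$ and $(2,-5,1,0)$. The values of $\mathsf Q$ on these vectors are $\frac25$, $\frac25$ and $1$. The terms of $Y$ shift the charges by $(1,-3,0,0)$ or $(2,-4,1,1)$. After $r$ shifts of the first kind and $s$ of the second,
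$$\mathsf Q=\tfrac15(2r^2+2rs+3s^2).$$
In each case the lower bound on $L_0$ grows quadratically with the number of applications, while $L_0$ itself is fixed. A sufficiently high power therefore annihilates any given state. The same argument applies to $\oint\gamma\xi_2\eta_1$, using the difference of the two fermion numbers in place of $q$.
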